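\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Gro}[1]{\mathfrak{G}^Q_{#1}}
\newcommand{\tg}[1]{\tilde{g}^{(k)}_{#1}}
\newcommand{\tPhi}{\tilde{\Phi}_n}
\newcommand{\wz}{w_\circ}
\newcommand{\e}{\mathrm{e}}

\title{Gauss Decomposition and the $K$-Peterson Map in Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

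\begin{document}
\maketitle

\begin{abstract}
Ikeda, Iwao, Naito, and Yamaguchi proved that a rational substitution coming from the relativistic Toda lattice carries quantum double Grothendieck polynomials to closed $K$-theoretic double $k$-Schur functions, and hence realizes the equivariant $K$-Peterson isomorphism for $\SL_n$. Their proof passes through the $K$-theory of semi-infinite flag manifolds. We give a short proof of this identity from the definitions. The two triangular factors of a Gauss decomposition give two product formulas for the image of the top Grothendieck polynomial. Comparing them shows that the substitution is compatible with the rotation of the affine Dynkin diagram, and the identity follows by induction on length.
\end{abstract}

\section{Introduction}

Let $G=\SL_n(\mathbb{C})$ with $n\ge2$, let $T\subset B$ be the diagonal torus and the upper triangular Borel subgroup, and put $k=n-1$. After localization, the quantum $K$-ring $QK_T(G/B)$ and the $K$-homology ring $K_*^T(\Gr_G)$ of the affine Grassmannian are isomorphic by a map that matches their Schubert bases. This $K$-theoretic form of Peterson's theorem~\cite{Pet} was conjectured by Lam, Li, Mihalcea, and Shimozono~\cite{LLMS} and proved by Kato~\cite{Kato}; see also Chow and Leung~\cite{CL}.

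Both bases have explicit representatives. By Maeno, Naito, and Sagaki~\cite{MNS1,MNS2}, the quantum classes $\OO^w$ are represented by the \emph{quantum double Grothendieck polynomials} $\Gro{w}(z|\eta)$ of Lenart and Maeno~\cite{LM}. By Ikeda, Shimozono, and Yamaguchi~\cite{ISY}, the affine classes $\OO_x$ are represented by the \emph{closed $K$-theoretic double $k$-Schur functions} $\tg{x}(y|b)$. Ikeda, Iwao, Naito, and Yamaguchi~\cite{IINY} showed that the substitution of Ikeda, Iwao, and Maeno~\cite{IIM} turns the first family into the second. This extended the results of Lam and Shimozono~\cite{LS1,LS2} in cohomology and the non-equivariant result of~\cite{IIN}. The purpose of this paper is to give an elementary proof of the theorem of~\cite{IINY}.

\subsection{Correspondence of Schubert bases}

The substitution is written in terms of the $\tau$-functions $\tau_i$, $\sigma_i$ and an automorphism $\sigma$ with $\sigma(\tau_i)=\sigma_i$ (see Section~\ref{sec:tau}):
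\begin{equation}\label{eq:Phi}
\Phi_n(z_i)=\frac{\tau_i\sigma_{i-1}}{\sigma_i\tau_{i-1}},\qquad
\Phi_n(Q_i)=\frac{\tau_{i-1}\tau_{i+1}}{\tau_i^2},\qquad
\tPhi=\sigma\circ\Phi_n .
\end{equation}
Let $\hat W=S_n\ltimes Q^\vee$ be the affine Weyl group and $\hat W^0$ the set of minimal representatives of $\hat W/S_n$. Let $x\mapsto x^{\omega_k}$ be the automorphism of $\hat W$ given by $s_i\mapsto s_{-i}$, with indices modulo $n$.

\begin{Theorem}[{\cite[Theorem~1.1]{IINY}}]\label{thm:main}
For $x=wt_\xi\in\hat W^0$ with $w\in S_n$ and $\xi\in Q^\vee$, we have
\begin{equation}\label{eq:main}
\tPhi\bigl(Q^\xi\,\Gro{w}(z|\eta)\bigr)=\tg{x^{\omega_k}}(y|b).
\end{equation}
Consequently the diagram \eqref{eq:diagram}, which compares $\tPhi$ with Kato's map, commutes.
\end{Theorem}

We prove \eqref{eq:main} using only linear algebra and standard facts on affine permutations. Geometric results are quoted only in Section~\ref{sec:diagram}, where they define the arrows of the diagram.

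\subsection{Idea of the proof}

The two sides of \eqref{eq:main} obey the same recursions under the finite Demazure operators $D_1,\dots,D_{n-1}$, so the difficulty lies in the affine operator $D_0$. In~\cite{IINY}, the case $x=s_0$ is computed first, by means of the quantization map, an involution, and determinantal formulas. The action of $D_0$ on a general $\Gro{w}$ is then imported from the nil-DAHA action on the $K$-group of the semi-infinite flag manifold~\cite{KNS,Orr}, through the theorems of~\cite{Kato,MNS1,MNS2}.

We replace $D_0$ by the rotation $\pi$ of the affine Dynkin diagram, which conjugates $D_0$ to $D_1$. The $\sigma_i$ are the leading principal minors of a matrix $X$. The rows of the two factors in its Gauss decomposition give polynomials $p_i$ and $q_i$, and with $u_j=\e^{a_j}$ we obtain
\[
\tPhi\bigl(\Gro{\wz}\bigr)=p_0(u_1)p_1(u_2)\cdots p_{n-1}(u_n)
=q_0(u_1^{-1})q_1(u_2^{-1})\cdots q_{n-1}(u_n^{-1}).
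\]
The degrees increase along the first product and decrease along the second. For this reason $D_1\cdots D_{m-1}$ deletes one factor of the first product and shifts the earlier factors to the right, while $D_{n-1}\cdots D_m$ deletes one factor of the second and shifts the later factors to the left. Up to a scalar, the two results differ by $\pi$. This determines the action of $\pi$ on the images of all the $\Gro{w}$.

\subsection{Relation to earlier work}

The Gauss decomposition and the Lax matrices in Section~\ref{sec:Toda} come from~\cite{IIM}, and the reading of $\sigma$ as a discrete time step comes from~\cite[Appendix~A]{IINY}. Proposition~\ref{prop:psi} is a version of a determinantal formula in~\cite[Section~4.5]{IINY}. The $p_i$ are essentially the Laurent biorthogonal polynomials of the relativistic Toda lattice~\cite{KMZ}. The equality of the two products above corresponds to the invariance of $\Gro{\wz}$ under an involution, proved in~\cite{IINY}. Lemma~\ref{lem:delete} is a form of the stability of double Schubert polynomials (compare~\cite{LS3}, and~\cite{Sam} for related factorizations). The operator $\pi$ is taken from~\cite{ISY}, and the final induction on length follows~\cite{IINY}. We prove these statements in the form in which we use them.

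Our formula for $\pi$ (Proposition~\ref{prop:rot}) is the algebraic counterpart of the equivariant Seidel product formula. Ikeda, Kouno, and Naito~\cite{IKN} deduced that formula from Kato's theorem. Fan, Guo, Li, and Xiong~\cite{FGLX} gave a second proof in type $A$, which also uses the $K$-Peterson isomorphism. What is new here is a direct proof of the formula, which allows us to argue in the opposite direction.

\subsection{Organization}

In Section~\ref{sec:Toda}, we define the substitution and study the Gauss decomposition. Section~\ref{sec:Kk} recalls the functions $\tg{x}$. In Section~\ref{sec:Groth}, we recall the polynomials $\Gro{w}$ and prove the rotation formula. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Relativistic Toda lattice and Gauss decomposition}\label{sec:Toda}

In this section we express the factors of $\tPhi(\Gro{\wz})$ through a Gauss decomposition.

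\subsection{$\tau$-functions}\label{sec:tau}

Let $R(T)=\Z[\e^{\pm a_1},\dots,\e^{\pm a_n}]/(\e^{a_1+\dots+a_n}-1)$, and put
\[
u_i=\e^{a_i},\qquad b_i=1-u_i^{-1},\qquad
\Omega_i=\Omega(b_i|y)=\prod_{j\ge1}(1-b_iy_j)^{-1}.
\]
The series $\Omega_1,\dots,\Omega_n$ are algebraically independent over $R(T)$. Indeed, $\log\Omega_i=\sum_{r\ge1}\frac{b_i^r}{r}\sum_jy_j^r$, the power sums are algebraically independent, and $\det(b_i^r)_{1\le i,r\le n}\ne0$. All our computations take place in the field
\[
\F=\bigl(\operatorname{Frac}R(T)\bigr)(\Omega_1,\dots,\Omega_n).
\]
The group $S_n$ acts on $\F$ by permuting the indices of the $u_i$ and $\Omega_i$ simultaneously. The automorphism $\sigma$ of $\F$ is $R(T)$-linear and sends $\Omega_i$ to $u_i\Omega_i$. It commutes with $S_n$. We write $f^+=\sigma(f)$, and apply this notation to matrices and polynomials coefficientwise.

Let $A$ be the $n\times n$ upper bidiagonal matrix with $A_{ii}=u_i^{-1}$ and $A_{i,i+1}=-1$. Its eigenvalues are distinct, so there is a unique upper triangular matrix $Z$ that commutes with $A$ and has diagonal $\Omega_1,\dots,\Omega_n$. By uniqueness, $Z^+=ZA^{-1}$. Let $P$ be the lower unitriangular matrix with entries $P_{ij}=e_{i-j}(u_1^{-1},\dots,u_{i-1}^{-1})$, where $e_r$ is the elementary symmetric polynomial.

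The \emph{$\tau$-functions} $\tau_i$ and $\sigma_i$ are the leading principal $i\times i$ minors of $ZAP$ and $ZP$, respectively, with $\tau_0=\sigma_0=1$. Thus $\tau_i^+=\sigma_i$. They are nonzero, because $\sigma_i=1$ at $y=0$. Hence \eqref{eq:Phi} defines $R(T)$-algebra homomorphisms
\[
\Phi_n,\ \tPhi\colon\ R(T)[z_1,\dots,z_n,Q_1^{\pm1},\dots,Q_{n-1}^{\pm1}]\longrightarrow\F .
\]
In terms of $r_i=\sigma_i/\sigma_{i-1}$, we have
\begin{equation}\label{eq:tPhi}
\tPhi(z_i)=r_i/r_i^+,\qquad \tPhi(Q_i)=r_{i+1}/r_i .
\end{equation}

\subsection{Gauss decomposition}

Define
\[
V=\bigl(u_j^{1-i}\bigr)_{1\le i,j\le n},\qquad X=V\diag(\Omega_1,\dots,\Omega_n)V^{-1}.
\]

\begin{Lemma}\label{lem:X}
The entries of $X$ are $S_n$-invariant, and its leading principal minors are $\sigma_1,\dots,\sigma_n$.
\end{Lemma}

\begin{proof}
An element of $S_n$ permutes the columns of $V$ and the entries of the diagonal matrix in the same way, so it fixes $X$. Put $J=\diag(1,-1,1,\dots)$ and $Y=PJV$. Then $Y_{ij}=\prod_{l<i}(u_l^{-1}-u_j^{-1})$. Hence $Y$ is upper triangular and $AY=Y\diag(u_1^{-1},\dots,u_n^{-1})$. It follows that $Z=Y\diag(\Omega_1,\dots,\Omega_n)Y^{-1}$, that is, $ZP=PJXJ$. Since $P$ is lower unitriangular, $ZP$ and $X$ have the same leading principal minors.
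\end{proof}

By Lemma~\ref{lem:X}, there are a unique lower unitriangular matrix $U$ and a unique upper triangular matrix $R$ such that
\begin{equation}\label{eq:Gauss}
UX=R .
\end{equation}
Their entries are $S_n$-invariant, and $R_{ii}=r_i$. Taking determinants gives
\begin{equation}\label{eq:det}
r_1\cdots r_n=\Omega_1\cdots\Omega_n .
\end{equation}
For $0\le i\le n-1$, we read the $(i+1)$-st rows of $U$ and $R$ outward from the diagonal and set
\[
p_i(u)=\sum_{l=0}^{i}U_{i+1,\,i+1-l}\,u^l,\qquad
q_i(u)=\frac1{r_{i+1}}\sum_{l=0}^{n-1-i}R_{i+1,\,i+1+l}\,u^l .
\]
These polynomials have $S_n$-invariant coefficients and constant term $1$. Their degrees are at most $i$ and $n-1-i$, respectively.

\begin{Lemma}\label{lem:pq}
For $0\le i\le n-1$ and $1\le j\le n$, we have
\begin{equation}\label{eq:pq}
\Omega_j\,p_i(u_j)=r_{i+1}\,q_i(u_j^{-1}).
\end{equation}
\end{Lemma}

\begin{proof}
Write \eqref{eq:Gauss} as $UV\diag(\Omega_1,\dots,\Omega_n)=RV$, and multiply the $(i+1,j)$ entry by $u_j^i$.
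\end{proof}

\subsection{Image of $\psi_i$ under $\tPhi$}

For $0\le i\le n$, with the convention $Q_n=0$, let
\[
\psi_i(u)=\sum_{S\subset\{1,\dots,i\}}\ \prod_{j\in S,\ j+1\notin S}(1-Q_j)\prod_{j\in S}(-uz_j).
\]
In the notation of~\cite{IINY}, this is $\sum_l(-u)^lF^{(i)}_l$.

\begin{Proposition}\label{prop:psi}
For $0\le i\le n-1$, we have $\tPhi(\psi_i(u))=p_i(u)$.
\end{Proposition}

\begin{proof}
Let $\phi_i$ be obtained from $\psi_i$ by setting $Q_i=0$, with $\phi_0=\psi_0=1$. Separating the subsets that contain $i$ gives $\psi_i=\psi_{i-1}-u(1-Q_i)z_i\phi_{i-1}$. Therefore
\begin{equation}\label{eq:rec}
\phi_i=\psi_{i-1}-uz_i\phi_{i-1},\qquad \psi_i=\phi_i+uQ_iz_i\phi_{i-1}\qquad(1\le i\le n-1).
\end{equation}
We show that $p_i$ and $p_i^+$ satisfy the same recursion.

Put $C=V\diag(u_1^{-1},\dots,u_n^{-1})V^{-1}$, so that $X=CX^+=X^+C$. For $i<n$, row $i$ of $C$ is the $(i+1)$-st unit vector, and row $i+1$ of $C^{-1}$ is the $i$-th unit vector. From $UX=R$ and $U^+X^+=R^+$ we get
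\[
M:=UC(U^+)^{-1}=R(R^+)^{-1},\qquad N:=U(U^+)^{-1}=RC^{-1}(R^+)^{-1}.
\]
By its first expression, $M$ vanishes above the superdiagonal and $M_{i,i+1}=1$. By its second, $M$ is upper triangular and $M_{ii}=r_i/r_i^+=\tPhi(z_i)$. Likewise $N$ is lower unitriangular, vanishes below the subdiagonal, and has $N_{i+1,i}=r_{i+1}/r_i^+=\tPhi(Q_iz_i)$.

Now apply $UC=MU^+$ and $U=NU^+$ to the column vector $v=(1,u^{-1},\dots,u^{1-n})^{\mathsf T}$. We have $(Uv)_{i+1}=u^{-i}p_i(u)$, and $(Cv)_i=u^{-1}v_i$ for $i<n$. For $1\le i\le n-1$, row $i$ of the first equation and row $i+1$ of the second give
\[
p_i^+=p_{i-1}-u\,\tPhi(z_i)\,p_{i-1}^+,\qquad p_i=p_i^++u\,\tPhi(Q_iz_i)\,p_{i-1}^+ .
\]
Since $p_0=p_0^+=1$, comparison with \eqref{eq:rec} gives $\tPhi(\phi_i)=p_i^+$ and $\tPhi(\psi_i)=p_i$ by induction.
\end{proof}

\section{$K$-theoretic double $k$-Schur functions}\label{sec:Kk}

This section fixes the notation on the affine side.

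\subsection{Affine permutations}

Let $\tilde W=S_n\ltimes\Z^n$ be the group of bijections $x\colon\Z\to\Z$ with $x(j+n)=x(j)+n$. Here $x=wt_\lambda$ is given by $x(j)=w(j)+n\lambda_j$ for $1\le j\le n$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z^n$. The group $\hat W$ is the subgroup on which $\sum_j\lambda_j=0$. Its generator $s_i$ exchanges $i$ and $i+1$ periodically. In particular $s_0=t_{\varepsilon_1-\varepsilon_n}s_\theta$, where $s_\theta$ is the transposition of $1$ and $n$. For $x\in\hat W$, we have \cite[Section~8.3]{BB}
\begin{equation}\label{eq:BB}
s_ix<x\iff x^{-1}(i)>x^{-1}(i+1),\qquad
x\in\hat W^0\iff x(1)<\dots<x(n).
\end{equation}

The automorphism $\omega_k$ is conjugation by $j\mapsto n+1-j$. It preserves $\hat W^0$, and
\begin{equation}\label{eq:conj}
(wt_\xi)^{\omega_k}=w^*t_{\xi^*},\qquad\text{where}\quad w^*=\wz w\wz,\quad \xi^*_j=-\xi_{n+1-j},
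\end{equation}
and $\wz$ is the longest element of $S_n$.

Let $\omega=s_1s_2\cdots s_{n-1}$ be the cycle $1\mapsto2\mapsto\dots\mapsto n\mapsto1$. The \emph{rotation} $\pi\in\tilde W$ is the shift $j\mapsto j+1$. Thus $\pi=t_{\varepsilon_1}\omega=\omega t_{\varepsilon_n}$, and $\pi s_i=s_{i+1}\pi$ for $i\in\Z/n\Z$.

\subsection{Demazure operators}

We extend the action of $S_n$ on $\F$ to an action of $\tilde W$ by additive maps, letting $t_\lambda$ act as multiplication by $\prod_j\Omega_j^{\lambda_j}$. In particular,
\[
s_0f=\frac{\Omega_1}{\Omega_n}\,s_\theta(f),\qquad \pi f=\Omega_1\,\omega(f).
\]
For $i\in\Z/n\Z$, put $\alpha_i=a_i-a_{i+1}$ and $D_i=1+(1-\e^{\alpha_i})^{-1}(s_i-1)$. Following~\cite{ISY}, for $x\in\hat W^0$ with reduced expression $s_{i_1}\cdots s_{i_l}$, we define
\[
\tg{x}(y|b)=D_{i_1}\cdots D_{i_l}(1).
\]

Since $\pi s_i=s_{i+1}\pi$ and $\omega(\alpha_i)=\alpha_{i+1}$, we have
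\begin{equation}\label{eq:piD}
\pi D_i=D_{i+1}\pi\qquad(i\in\Z/n\Z).
\end{equation}
For $1\le i\le n-1$, the operator $D_i$ commutes with multiplication by $s_i$-invariant elements, and
\begin{equation}\label{eq:D}
D_if=\frac{u_if-u_{i+1}s_i(f)}{u_i-u_{i+1}}
=\frac{u_{i+1}^{-1}f-u_i^{-1}s_i(f)}{u_{i+1}^{-1}-u_i^{-1}} .
\end{equation}

\section{Quantum double Grothendieck polynomials}\label{sec:Groth}

Here we determine how $\pi$ acts on the images of the polynomials $\Gro{w}$.

\subsection{Two product formulas}

The polynomials $\Gro{w}=\Gro{w}(z|\eta)$, $w\in S_n$, are determined by~\cite{LM,MNS2}
\[
\Gro{\wz}=\prod_{i=1}^{n-1}\psi_i(1-\eta_{n-i}),\qquad
\Gro{s_iw}=D_i^Q\Gro{w}\quad\text{if }s_iw<w,
\]
where
\[
D_i^Q=1+\frac{1-\eta_i}{\eta_{i+1}-\eta_i}\bigl(s_i^{(\eta)}-1\bigr)
\]
and $s_i^{(\eta)}$ exchanges $\eta_i$ and $\eta_{i+1}$. As in~\cite{IINY}, we put $1-\eta_i=u_{n+1-i}$. Then $D_i^Q$ becomes $D_{n-i}$ acting on the coefficients in $R(T)$.

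Define $G_w=\tPhi(\Gro{w^*})$. The elements \eqref{eq:tPhi} are $S_n$-invariant, so $\tPhi D_{n-i}^Q=D_i\tPhi$. Hence
\begin{equation}\label{eq:DG}
G_{s_iw}=D_iG_w\qquad\text{if }s_iw<w\quad(1\le i\le n-1).
\end{equation}
Proposition~\ref{prop:psi} gives the first of the two formulas
\begin{equation}\label{eq:top}
G_{\wz}=\prod_{j=1}^np_{j-1}(u_j)=\prod_{j=1}^nq_{j-1}(u_j^{-1}),
\end{equation}
and the second follows from it by \eqref{eq:pq} and \eqref{eq:det}.

\subsection{Deleting a factor}

\begin{Lemma}\label{lem:delete}
Let $1\le l\le m\le n$ and $d=m-l$. Let $f_0,\dots,f_d\in\F[u]$ satisfy $\deg f_i\le i$, and suppose that their coefficients are fixed by $s_l,\dots,s_{m-1}$. Then
\begin{align}
D_lD_{l+1}\cdots D_{m-1}\prod_{i=0}^{d}f_i(u_{l+i})&=f_d(0)\prod_{i=0}^{d-1}f_i(u_{l+i+1}),\label{eq:del1}\\
D_{m-1}\cdots D_{l+1}D_l\prod_{i=0}^{d}f_i(u_{m-i}^{-1})&=f_d(0)\prod_{i=0}^{d-1}f_i(u_{m-i-1}^{-1}).\label{eq:del2}
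\end{align}
\end{Lemma}

\begin{proof}
We prove \eqref{eq:del1} by induction on $d$. For $d=0$, it says that $f_0$ is constant. For $d>0$, the first form of \eqref{eq:D} gives $D_{m-1}\bigl(f_{d-1}(u_{m-1})f_d(u_m)\bigr)=h(u_{m-1})$, where
\[
h(u)=\frac{uf_{d-1}(u)f_d(u_m)-u_mf_{d-1}(u_m)f_d(u)}{u-u_m}.
\]
This is a polynomial of degree at most $d-1$. Its coefficients are fixed by $s_l,\dots,s_{m-2}$, and $h(0)=f_d(0)f_{d-1}(u_m)$. The induction hypothesis for $f_0,\dots,f_{d-2},h$ now gives \eqref{eq:del1}.

By the second form of \eqref{eq:D}, the same argument applies to the sequence $u_m^{-1},\dots,u_l^{-1}$ in place of $u_l,\dots,u_m$. This gives \eqref{eq:del2}.
\end{proof}

Apply \eqref{eq:del1} to the first product in \eqref{eq:top}, with $m=n$ and $l=1,2,\dots,n-1$ in turn. Since $s_{n-1}(s_{n-2}s_{n-1})\cdots(s_1\cdots s_{n-1})$ is a reduced expression of $\wz$, we recover the normalization
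\begin{equation}\label{eq:Ge}
G_e=p_0(u_n)=1 .
\end{equation}

\subsection{Rotation formula}

\begin{Proposition}\label{prop:rot}
For $w\in S_n$, we have
\[
\pi G_w=r_m\,G_{\omega w},\qquad\text{where}\quad m=n+1-w^{-1}(n).
\]
\end{Proposition}

\begin{proof}
Suppose first that $w^{-1}(1)>\dots>w^{-1}(n-1)$. Then $w=s_{n-1}\cdots s_m\wz$ and $\omega w=s_1\cdots s_{m-1}\wz$. We apply \eqref{eq:del1} to the first $m$ factors of the first product in \eqref{eq:top}, and \eqref{eq:del2} to the last $n-m+1$ factors of the second. By \eqref{eq:DG}, this gives
\begin{align*}
G_{\omega w}&=D_1\cdots D_{m-1}G_{\wz}=\prod_{j=2}^{m}p_{j-2}(u_j)\prod_{j=m+1}^{n}p_{j-1}(u_j),\\
G_w&=D_{n-1}\cdots D_mG_{\wz}=\prod_{j=1}^{m-1}q_{j-1}(u_j^{-1})\prod_{j=m}^{n-1}q_j(u_j^{-1}).
\end{align*}
Apply $\omega$ to the second line, and then use \eqref{eq:pq} and \eqref{eq:det}:
\[
\omega(G_w)=\prod_{j=2}^{m}q_{j-2}(u_j^{-1})\prod_{j=m+1}^{n}q_{j-1}(u_j^{-1})
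=\frac{\Omega_2\cdots\Omega_n}{\prod_{i\ne m}r_i}\,G_{\omega w}
=\frac{r_m}{\Omega_1}\,G_{\omega w}.
\]
This is the required formula.

For the remaining $w$ we use descending induction on length. There is an index $1\le i\le n-2$ with $w^{-1}(i)<w^{-1}(i+1)$. Then $s_iw>w$, and $s_iw$ has the same value of $m$ as $w$. Also $\omega s_iw=s_{i+1}\omega w>\omega w$, because $(\omega w)^{-1}(j+1)=w^{-1}(j)$ for $j<n$. By \eqref{eq:DG} and \eqref{eq:piD},
\[
\pi G_w=\pi D_iG_{s_iw}=D_{i+1}\pi G_{s_iw}=r_mD_{i+1}G_{s_{i+1}\omega w}=r_mG_{\omega w}.\qedhere
\]
\end{proof}

\begin{Remark}
The case $w=e$ gives $\Omega_1=r_1G_\omega$. The proposition can therefore be written as $G_\omega\cdot\omega(G_w)=\tPhi(Q_1\cdots Q_{m-1})\,G_{\omega w}$. This is the image under $\tPhi$ of the Seidel product formula \cite[Theorem~1.1]{IKN} for the first node.
\end{Remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

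\subsection{Schubert bases}

For $x=wt_\lambda\in\tilde W$, define
\[
H_x=G_w\prod_{j=1}^nr_{n+1-j}^{\lambda_j}.
\]
We have $\pi x=\omega w\,t_{\lambda+\varepsilon_c}$ with $c=w^{-1}(n)$. Since the $r_j$ are $S_n$-invariant, Proposition~\ref{prop:rot} says that
\begin{equation}\label{eq:piH}
\pi H_x=H_{\pi x}\qquad(x\in\tilde W).
\end{equation}

\begin{Lemma}\label{lem:step}
Let $x\in\tilde W$ satisfy $x(1)<\dots<x(n)$. If $0\le i\le n-1$ and $x^{-1}(i)>x^{-1}(i+1)$, then $H_x=D_iH_{s_ix}$.
\end{Lemma}

\begin{proof}
Let $i\ge1$. Write $x=wt_\lambda$, $c=w^{-1}(i)$ and $d=w^{-1}(i+1)$. The hypothesis reads $c-n\lambda_c>d-n\lambda_d$, which forces $\lambda_c\le\lambda_d$. Hence $x(c)=i+n\lambda_c<i+1+n\lambda_d=x(d)$, and so $c<d$. Thus $s_iw>w$, and \eqref{eq:DG} gives $G_w=D_iG_{s_iw}$. Multiplying by the invariant element $\prod_jr_{n+1-j}^{\lambda_j}$ proves the claim.

Let $i=0$. Then $\pi x$ satisfies the hypotheses with $i=1$. By the case just proved, \eqref{eq:piH} and \eqref{eq:piD},
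\[
\pi H_x=H_{\pi x}=D_1H_{s_1\pi x}=D_1H_{\pi s_0x}=D_1\pi H_{s_0x}=\pi D_0H_{s_0x}.
\]
As $\pi$ is invertible, $H_x=D_0H_{s_0x}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
We claim that $H_x=\tg{x}(y|b)$ for all $x\in\hat W^0$. For $x=e$ this is \eqref{eq:Ge}. Otherwise choose $i$ with $s_ix<x$. Then $s_ix\in\hat W^0$, and by \eqref{eq:BB}, Lemma~\ref{lem:step} and induction on length,
\[
H_x=D_iH_{s_ix}=D_i\,\tg{s_ix}(y|b)=\tg{x}(y|b).
\]

Now let $x=wt_\xi\in\hat W^0$. Since $Q_i=Q^{\varepsilon_i-\varepsilon_{i+1}}$, formula \eqref{eq:tPhi} gives $\tPhi(Q^\xi)=\prod_jr_j^{-\xi_j}$. By \eqref{eq:conj}, we conclude that
\[
\tPhi\bigl(Q^\xi\Gro{w}\bigr)=G_{w^*}\prod_{j=1}^nr_j^{-\xi_j}=H_{x^{\omega_k}}=\tg{x^{\omega_k}}(y|b).\qedhere
\]
\end{proof}

\begin{Example}
Let $n=3$ and $x=s_0=\wz t_{(-1,0,1)}$. By \eqref{eq:pq}, we have $p_2(u_3)=r_3/\Omega_3$, so $H_x=r_1p_1(u_2)/\Omega_3$. Moreover $r_1p_1(u)=X_{11}-uX_{21}$, which by Lagrange interpolation equals $\sum_j\Omega_j(1-u/u_j)\prod_{l\ne j}(1-u_l/u_j)^{-1}$. Therefore
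\[
H_x=\frac{u_1\Omega_1-u_3\Omega_3}{(u_1-u_3)\,\Omega_3}=D_0(1).
\]
\end{Example}

\subsection{The commutative diagram}\label{sec:diagram}

It remains to translate \eqref{eq:main} into geometric terms. Let $\OO(\mathscr{Y}^\circ)$ be the quotient of $R(T)[z,Q^{\pm1}]$ by the coefficients of $\psi_n(u)-\prod_j(1-\e^{-a_j}u)$. Let $\hat\Lambda_{(n)}\subset\F$ be the $R(T)$-span of the $\tg{x}(y|b)$, $x\in\hat W^0$. We call the involution $\e^{a_j}\mapsto\e^{-a_{n+1-j}}$ of $R(T)$ the \emph{twist}. As in~\cite{IINY}, the arrows of the diagram are supplied by the following earlier results.

\begin{enumerate}
\item[(a)] The presentation of~\cite{MNS1,MNS2} identifies $\OO(\mathscr{Y}^\circ)$ with a subring $QK_T^{\mathrm{pol}}(G/B)_Q$ of the localization of $QK_T(G/B)$ at the $Q_i$, in such a way that $Q^\xi\Gro{w}$ corresponds to $Q^\xi\OO^w$ (see also \cite[Section~4]{IIN}). There $1-\eta_j$ stands for the inverse of the $j$-th diagonal character. With our convention $1-\eta_j=u_{n+1-j}$, the identification therefore acts on $R(T)$ by the twist.

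\item[(b)] By~\cite{ISY}, the map $\OO_x\mapsto\tg{x}(y|b)$ is an $R(T)$-algebra isomorphism $K_*^T(\Gr_G)\to\hat\Lambda_{(n)}$, and $\hat\Lambda_{(n)}$ is the coordinate ring of the family of matrices $Z$ modulo scalars. This ring has an involution that extends the twist and sends $\tg{x}$ to $\tg{x^{\omega_k}}$. Let $\kappa\colon K_*^T(\Gr_G)\to\hat\Lambda_{(n)}$ be the composite, so that $\kappa(\OO_x)=\tg{x^{\omega_k}}(y|b)$.

\item[(c)] By \cite[Section~3]{IIM}, the map $\Phi_n$ induces an isomorphism from $\OO(\mathscr{Y}^\circ)$ onto the localization of $\hat\Lambda_{(n)}$ at the elements $\tau_i/\Omega_1^i$ and $\sigma_i/\Omega_1^i$. Since $Z^+=ZA^{-1}$, the automorphism $\sigma$ preserves $\hat\Lambda_{(n)}$. Hence $\tPhi$ is an isomorphism onto the localization $\hat\Lambda_{(n),\loc}$ at the elements $\sigma_i/\Omega_1^i$ and $\sigma_i^+/\Omega_1^i$.

\item[(d)] By~\cite{Kato}, in the convention of~\cite{LLMS}, the $R(T)$-linear map $\OO_{wt_\xi}\mapsto Q^\xi\OO^w$ is a ring embedding of $K_*^T(\Gr_G)$ into the localized quantum $K$-ring. \emph{Kato's map} is the inverse of its extension to the localization.
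\end{enumerate}

Let $K_*^T(\Gr_G)_\loc$ be the localization that corresponds to $\hat\Lambda_{(n),\loc}$ under $\kappa$. The diagram in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@C=4em{
QK_T^{\mathrm{pol}}(G/B)_Q\ar[r]^-{\text{Kato}}\ar[d]_{\text{(a)}} & K_*^T(\Gr_G)_\loc\ar[d]^{\kappa}\\
\OO(\mathscr{Y}^\circ)\ar[r]_-{\tPhi} & \hat\Lambda_{(n),\loc}.
}}
\end{equation}

\begin{proof}[Proof of commutativity]
By (a)--(c), the left, bottom and right arrows are ring isomorphisms. Together they define an isomorphism $K_*^T(\Gr_G)_\loc\to QK_T^{\mathrm{pol}}(G/B)_Q$. It is $R(T)$-linear because the two twists cancel. By \eqref{eq:main}, it sends $\OO_{wt_\xi}$ to $Q^\xi\OO^w$ for every $wt_\xi\in\hat W^0$. So it agrees with the embedding in (d) on a basis of $K_*^T(\Gr_G)$, and is the unique extension of that embedding to the localization. Its inverse is therefore Kato's map. This completes the proof of Theorem~\ref{thm:main}.
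\end{proof}

\end{document}
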